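# High order time evolving matrix product operator (TEMPO) method for non-commuting baths based on a two-sided derivative of the influence functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Shi obtained the influence functional of non-commuting baths from a differential equation that needs no extra path indices. We show that their equation is at best first order in the time step $\Delta t$, and replace it by one that acts on both the input and the output index of each step. The new equation uses the same tensors and has a two-body generator. It preserves complete positivity and does not amplify errors. With an explicit dressing of the coupling operators, its error at time $T$ is $O(T\Delta t^4)$ with one tensor per step, whereas existing TEMPO methods for this problem reach second order. Other coefficients give any order $p$. After extrapolation, $O(T^{1+1/p}\log^{3+1/p}(1/\varepsilon))$ tensors per run suffice for accuracy $\varepsilon$. The bounds cover all multi-time measurements on the time grid and any number of coupling operators. They apply to Ohmic baths with an exponential cutoff at every coupling strength and temperature.

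---

Strong coupling and long memory place many open quantum systems beyond the reach of perturbative master equations. For harmonic baths, numerically exact alternatives include the quasi-adiabatic path integral [1], the hierarchical equations of motion [2], and the TEMPO method [3] with its process tensor form [4]. The path integral methods use a time grid, so the time step error determines how many tensors must be stored and compressed.

When the coupling operators do not commute, no basis diagonalizes all of them. The usual remedy is to introduce more path indices [5–7]. Link recently treated $m$ general couplings of a $d$-level system by a symmetric splitting, with an index of dimension up to $d^{2m}$ per step [8], and then reduced the internal bonds of that network [9]. Both constructions are of second order in $\Delta t$. Zhang and Shi [10] avoided the extra indices by growing a generalized influence functional through a differential equation. Guo *et al.* [11] exponentiate a two-body operator on all time steps at once (see also Ref. [12]), with an expected error $O(T\Delta t)$.

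Higher orders are known in quantum simulation. Yu *et al.* [13] bounded the error of high order product formulas for Gaussian baths. In a path integral, however, each exponential of such a formula brings its own indices. For bounded Hamiltonians, a depth polylogarithmic in the inverse error can be reached by extrapolation [14,15] or by recent product formulas [16]. To our knowledge, neither an order above two nor polylogarithmic cost has been established for a closed equation of the type in Ref. [10].

In this work, we give such an equation and prove three error bounds, Eqs. (17), (23) and (27). The first reaches fourth order without substeps. The other two give arbitrary order and polylogarithmic dependence on the accuracy, although the bath operators are unbounded. All results are analytical. They concern the time discretization, and we do not bound the bond dimension of the compressed solution.

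We first specify the model. With $\hbar=1$ and in the interaction picture of the bath,

$$H(t)=H_S(t)+\sum_{l=1}^m S_l\otimes B_l(t). \tag{1}$$

The $S_l$ are arbitrary Hermitian $d\times d$ matrices, scaled so that $\sum_l\|S_l\|\le1$. The $B_l$ are linear in the bath modes. The bath starts in a stationary Gaussian state of zero mean, uncorrelated with the system. Its correlation functions are $C_{ll'}(t-t')=\langle B_l(t)B_{l'}(t')\rangle$, and cross correlations are allowed. We assume that, in a suitable unit of time, for all $n\ge0$ and all real $t$,

$$|C^{(n)}_{ll'}(t)|\le n!\,\kappa(|t|),\qquad \|H_S^{(n)}(t)\|\le n!, \tag{2}$$

where $\kappa$ is nonincreasing, $\kappa(0)\le1$ and $\int_0^\infty\kappa\le1$. Throughout, $T=N\Delta t$ and $\Delta t\le1/2$.

By Cauchy's estimates, such a unit exists if $H_S$ and $(1+|t|)^2C_{ll'}$ are bounded in a strip around the real axis in which $H_S$ and $C_{ll'}$ are analytic. The spectral density $2\alpha\omega e^{-\omega/\omega_c}$ of Ref. [10] gives

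$$C(t)=\frac{2\alpha}{\pi}\Big[\sum_{j\ge0}(\omega_c^{-1}+j\beta+it)^{-2}+\sum_{j\ge1}(\omega_c^{-1}+j\beta-it)^{-2}\Big]. \tag{3}$$

For $|\mathrm{Im}\,t|\le1/(2\omega_c)$, replacing both sums by integrals over $j\ge0$ costs $O(|t|^{-2})$. The two integrals add up to $2\omega_c/[\beta(1+\omega_c^2t^2)]$. This bath is therefore covered for every $\alpha$ and every $0<\beta\le\infty$.

By Wick's theorem, reduced quantities depend on the bath only through $C$. We may thus take the bath state to be a Fock vacuum $|0\rangle$ [17], with $B_l(t)=\phi(f_l(t))$, $\phi(g)=a(g)+a^\dagger(g)$ and $\langle f_l(t),f_{l'}(t')\rangle=C_{ll'}(t-t')$. Let $e_{l,i}=f_l^{(i)}/(2^i\,i!)$ denote the normalized time derivatives. For $t$ in step $k$ and $t'$ in step $k'$, Eq. (2) gives

$$|\langle e_{l,i}(t),e_{l',i'}(t')\rangle|\le\kappa(|t-t'|)\le\kappa_{k-k'},\qquad \Delta t\sum_{k\in\mathbb Z}\kappa_k\le3\Delta t+2\le4, \tag{4}$$

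where $\kappa_k=\kappa(\max(|k|-1,0)\Delta t)$. All operators below act on vectors whose $n$-boson components decay faster than any exponential. On this invariant space, the Dyson series converge and can be differentiated term by term.

A generalized influence functional, or process tensor, $I$ is a chain of nodes. Each node has an input leg and an output leg, and each leg carries a density matrix index of dimension $d^2$. To test $I$, we prepare a state of the system and an ancilla, apply joint quantum channels between consecutive nodes, and read off the final operator $\rho$. We define $\|I\|$ as the supremum of the trace norm $\|\rho\|_1$ over all tests. This is the strategy norm [18], and it controls every multi-time measurement. By enlarging the ancilla, we may take the initial state $\psi$ to be pure and the channels to be unitary.

We now derive the equation of motion. Number the legs by $j$ in the order in which the system passes them. To each leg we assign a "kick"

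$$K_j=\sum_\nu Q_{j\nu}\otimes\phi(g_{j\nu}),\qquad \eta_{j\nu,j'\nu'}=\langle g_{j\nu},g_{j'\nu'}\rangle, \tag{5}$$

with Hermitian system operators $Q_{j\nu}$. Given $I$, take a fresh copy of the bath, attach $e^{-iuK_j}$ to every leg, and trace out the copy. Call the result $\mathcal W_uI$. Adding a bath in layers is the idea of Ref. [19]. Here each layer is a weak copy of the whole bath.

Odd moments vanish, so $\mathcal W_u=1+u^2G+O(u^4)$. Expanding the exponentials gives

$$G=-\sum_{j>j'}\sum_{\nu,\nu'}(Q^+_{j\nu}-Q^-_{j\nu})\big(\eta_{j\nu,j'\nu'}Q^+_{j'\nu'}-\eta^*_{j\nu,j'\nu'}Q^-_{j'\nu'}\big)+\sum_j\mathcal L_j, \tag{6}$$

$$\mathcal L_j\rho=\sum_{\nu,\nu'}\eta_{j\nu,j\nu'}\Big(Q_{j\nu'}\rho\,Q_{j\nu}-\tfrac12\{Q_{j\nu}Q_{j\nu'},\rho\}\Big). \tag{7}$$

Here $Q^+\rho=Q\rho$ and $Q^-\rho=\rho Q$. A superoperator with label $j$ is applied just before the node if $j$ is an input leg, and just after it if $j$ is an output leg. We let the kicks depend smoothly on a parameter $\lambda\in[0,1]$ and solve

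$$\frac{d}{d\lambda}I^\lambda=G(\lambda)I^\lambda,\qquad I^0=\text{the identity map on every node}. \tag{8}$$

This equation is closed and holds in any basis. Its nodes have dimension $d^4$ for every $m$, as in Ref. [10].

By Euler's product formula, the propagator of Eq. (8) is a limit of products of maps $\mathcal W_u$. Each $\mathcal W_u$ turns a physical process into a physical process. Hence $I^\lambda$ is completely positive, trace preserving and causal for any step size. Also $\|\mathcal W_uI\|\le\|I\|$ for every tensor $I$, because the fresh bath can be counted as part of the ancilla. The propagator is therefore a contraction, and errors made by compression or by integration in $\lambda$ at most add up in this norm. In particular, Duhamel's formula gives, for any smooth family $\tilde I^\lambda$ with $\tilde I^0=I^0$,

$$\|I^\lambda-\tilde I^\lambda\|\le\int_0^\lambda\big\|G(\lambda')\tilde I^{\lambda'}-\partial_{\lambda'}\tilde I^{\lambda'}\big\|\,d\lambda'. \tag{9}$$

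We next choose kicks that give fourth order with one node per step. For this choice we also use the interaction picture of $H_S$, and write $Q(t)$ for a system operator in that picture. Define the dressed couplings

$$S_l^\lambda=S_l+\frac{\lambda\Delta t^2}{24}\mathcal D(S_l),\qquad \mathcal D(Q)=\sum_{l,l'}C_{ll'}(0)\big(S_lS_{l'}Q+QS_lS_{l'}-2S_lQS_{l'}\big). \tag{10}$$

They are Hermitian, and $\|\mathcal D(Q)\|\le4\|Q\|$. For a step with midpoint $\tau$, let $\tau_\sigma=\tau+\sigma\sqrt3\,\Delta t/6$. The kicks on its output ($+$) and input ($-$) legs are

$$K_\pm[B]=\Delta t\sum_{\sigma=\pm1}\Big(\frac14\pm\frac{\sigma\sqrt3}{6}\Big)\sum_lS_l^\lambda(\tau_\sigma)\otimes B_l(\tau_\sigma). \tag{11}$$

The weights are those of the commutator-free integrator of Blanes and Moan [20]. They do not suffice alone, because Eq. (8) nests infinitely many non-commuting kicks. The dressing compensates for this. If $C_{ll'}(t>0)$ is a sum of $R$ exponentials with rank one matrix coefficients, then $G$ is a matrix product operator of bond dimension at most $2R+2$.

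To bound the error, we need to control unbounded fields in the interacting state. By a propagator we mean an ordered exponential with generator $-i[Q_0(v)+\sum_\nu Q_\nu(v)\otimes\phi(g_\nu(v))]$, where the $Q$'s are Hermitian. Let $\Pi$ be a product, in any order, of propagators, of system–ancilla operators of norm at most one, and of $n$ fields $\phi(g_1),\dots,\phi(g_n)$. Let $\gamma(g)$ be the sum of $\int dv\sum_\nu\|Q_\nu(v)\|\,|\langle g,g_\nu(v)\rangle|$ over all propagators in $\Pi$.

We use the standard pull-through argument [21]. Write $\phi(g_1)=a(g_1)+a^\dagger(g_1)$. Move $a$ to the right and $a^\dagger$ to the left, until they annihilate the vacuum. Every other factor is passed exactly once. The commutator with a field $\phi(g_i)$ is a number of modulus $|\langle g_1,g_i\rangle|$. The commutator with a propagator is an integral of that propagator with $Q_\nu(v)$ inserted at $v$, and these insertions have total weight $\gamma(g_1)$. Cutting a propagator in two does not change $\gamma$. Since the expectation has modulus at most one for $n=0$, induction gives

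$$|\langle\psi,0|\Pi|\psi,0\rangle|\le\sum_\pi\ \prod_{\{i,i'\}\in\pi}|\langle g_i,g_{i'}\rangle|\prod_{i\ \mathrm{unpaired}}\gamma(g_i), \tag{12}$$

where $\pi$ runs over the partial pairings of $\{1,\dots,n\}$.

For a field $b$, let $H_I[b](t)=\sum_lS_l(t)\otimes b_l(t)$, and let $U_k[b]$ be its exact propagator over step $k$. The exact process tensor $I^\lambda_{\rm ex}$ has nodes $U_k[\sqrt\lambda B]$, with the bath traced out at the end. For $H_S=0$, $I^1_{\rm ex}$ is the generalized influence functional defined in Ref. [10]. We insert $I_{\rm ex}^\lambda$ into Eq. (9).

Fix a test and $0<\lambda\le1$. Let $B'$ be an independent copy of $B$. Denote by $\rho(\mu;x,z)$ the output of the test when the nodes are

$$W_k=e^{-iK_+[b]}\,U_k[\mu B-b]\,e^{-iK_-[b]},\qquad b=x\mu B+zB'. \tag{13}$$

Take $\mu^2=\lambda+u^2$, $x=u^2/\mu^2$ and $z=u\sqrt\lambda/\mu$. Then $b$ has correlation $u^2C$, the field $\mu B-b$ has correlation $\lambda C$, and their cross correlations vanish. Thus $\rho(\mu;x,z)$ is the output of $\mathcal W_uI^\lambda_{\rm ex}$, while $\rho(\mu;0,0)$ is the output of $I_{\rm ex}^{\lambda+u^2}$. The function $\rho$ is even in $z$. Subtracting, dividing by $u^2$ and letting $u\to0$, we find that the output of $GI^\lambda_{\rm ex}-\partial_\lambda I^\lambda_{\rm ex}$ is

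$$\mathcal E\rho\,\big|_{\mu=\sqrt\lambda,\ x=z=0},\qquad \mathcal E=\lambda^{-1}\partial_x+\tfrac12\partial_z^2 . \tag{14}$$

We now expand a single $W_k$. Keep its midpoint fixed and replace $\Delta t$ by a variable $h$, also in Eq. (10). At time $\tau$, set

$$A=-iH_I[\mu B],\qquad Y=-iH_I[b],\qquad F[b]=-\frac{i\lambda}{24}\sum_l\mathcal D(S_l)(\tau)\otimes b_l(\tau).$$

With dots for time derivatives, the Taylor and Magnus expansions read

$$\begin{aligned}-iK_\pm&=\frac h2Y\pm\frac{h^2}6\dot Y+\frac{h^3}{48}\ddot Y+\frac{h^3}2F[b]+O(h^4),\\ \log U_k[\mu B-b]&=h(A-Y)+\frac{h^3}{24}(\ddot A-\ddot Y)-\frac{h^3}{12}[A-Y,\dot A-\dot Y]+O(h^5).\end{aligned}\tag{15}$$

These formal series are used only to identify derivatives at $h=0$.

In the Baker–Campbell–Hausdorff series for Eq. (13), the terms of order $h^2$ cancel. At order $h^3$, the single commutators give $-\frac16[A,\dot Y]+\frac1{12}[Y,\dot Y]$, and the double commutators give $\frac1{12}[A,[A,Y]]+\frac1{24}[Y,[Y,A]]$. Since $K_\pm(-h)=-K_\mp(h)$, we have $W_k(-h)=W_k(h)^{-1}$, so $\log W_k$ is odd in $h$. Hence $\log W_k=\log U_k[\mu B]+h^3Z+O(h^5)$, and

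$$\begin{aligned}W_k&=U_k[\mu B]+h^3Z+\tfrac12h^4(AZ+ZA)+O(h^5),\\ Z&=\tfrac1{12}\big([Y,\dot A]-[A,\dot Y]+[A,[A,Y]]\big)+\tfrac1{24}[Y,[Y,A]]+F[b].\end{aligned}\tag{16}$$

For $z=0$ we have $Y=xA$, so the commutators cancel and $Z=xF[\mu B]$. For $x=0$, the only term quadratic in $z$ is $\frac1{24}[Y,[Y,A]]$. By Eq. (10), its average over $B'$ is

$$\frac{iz^2}{24}\sum_l\mathcal D(S_l)(\tau)\otimes\mu B_l(\tau)=-\frac{z^2}{\lambda}F[\mu B].$$

The $B'$ average of $\mathcal EZ$ at $x=z=0$ is therefore zero. It follows that, at this point, the $B'$ average of $\mathcal EW_k$ starts at order $h^5$. The derivative $\partial_zW_k$ starts at order $h^3$.

To bound Eq. (14), take any system–ancilla operator $O$ with $\|O\|\le1$. Then $\mathrm{Tr}(O\rho)$ is the expectation of a product containing $2N$ factors $W_k$ or $W_k^\dagger$. At $x=z=0$, the undifferentiated factors do not contain $B'$. The operator $\mathcal E$ either acts entirely on one factor, or places one $\partial_z$ on each of two factors. We apply Taylor's theorem in the $h$ of each differentiated factor, with a remainder of order five in the first case and three in the second.

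By Duhamel's formula, each derivative inserts a derivative of a generator into a propagator or differentiates an earlier insertion. The remainders are therefore integrals of products of the form $\Pi$, with at most eight fields $\phi(e_{l,i})$. Their total weight is bounded by a numerical constant, by Eq. (2) and $\sum_l\|S_l\|\le1$. A field of $B$ has $\gamma\le2\int_{-\infty}^{\infty}\kappa(|t|)\,dt\le4$. A field of $B'$ has $\gamma=0$, so in Eq. (12) the two fields of $B'$ must pair with each other. Finally, $\partial_x$ brings a factor $\mu=\sqrt\lambda$.

Writing $c$ for numerical constants, each term of the first kind is thus at most $c\lambda^{-1/2}\Delta t^5$. A term of the second kind, on steps $k$ and $k'$, is at most $c\,\Delta t^6\kappa_{k-k'}$. By Eq. (4), the sum of all terms is at most $c\lambda^{-1/2}N\Delta t^5$. This is integrable in $\lambda$, and Eq. (9) yields

$$\boxed{\ \|I^\lambda-I^\lambda_{\rm ex}\|\le c\,T\,\Delta t^4\qquad(0\le\lambda\le1).\ } \tag{17}$$

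Our main result is Eq. (8) with the kicks (10)–(11), together with this bound. In the units of Eq. (2), $c$ is independent of $T$, $d$, $m$ and the bath. A single integration also gives the process tensor at every weaker coupling $\lambda C$.

We then show that the same equation reaches any even order $p$. We leave the interaction picture of $H_S$. Let $w_1,\dots,w_s$ be palindromic weights that compose symmetric second order steps into a step of order $p$. They sum to one, and we require their partial sums to lie in $[0,1]$. Put $L=\sum_i|w_i|$. Suzuki's weights [22] have these properties, with $L\le s=5^{p/2-1}$.

A step starting at $t$ now has $s$ nodes. Node $i$ has signed length $\delta_i=w_i\Delta t$, midpoint $\tau_i=t+\delta_1+\dots+\delta_{i-1}+\delta_i/2$, and kicks

$$K_+=K_-=\frac{\delta_i}2\sum_lS_l\otimes B_l(\tau_i). \tag{18}$$

The generator depends on neither $\lambda$ nor $H_S$, so the solution can be reused for different system Hamiltonians. After solving Eq. (8) up to $\lambda=1$, we attach $e^{-i\delta_iH_S(\tau_i)/2}$ to both legs of each node and join the nodes within each step. More generally, we may divide each step into $n$ equal substeps of this form. This uses $snN$ nodes and gives an $N$-step process tensor $I_{(n)}$, which we compare with the exact one, $I_{\rm ex}$.

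Since $e^G=\lim_{M\to\infty}(\mathcal W_{1/\sqrt M})^M$, it suffices to prove bounds for $M$ layers that do not depend on $M$. Let $B^{(1)},\dots,B^{(M)}$ be the bath copies. Put $H_0=H_S$ and $H_\nu=M^{-1/2}\sum_lS_l\otimes B_l^{(\nu)}$. A node is then

$$P(\delta,\tau)=e^{-i\delta H_0/2}\,e^{-i\delta H_M/2}\cdots e^{-i\delta H_1/2}\,e^{-i\delta H_1/2}\cdots e^{-i\delta H_M/2}\,e^{-i\delta H_0/2}, \tag{19}$$

with all Hamiltonians evaluated at $\tau$. The sum $H=\sum_{\nu=0}^MH_\nu$ has bath correlation $C$, so its propagator $U$ generates $I_{\rm ex}$ for every $M$.

Following Ref. [23], we treat $\partial=d/dt$ as one more formal generator. Then $e^{-\delta\partial}P(\delta,t+\delta/2)=e^{-\delta\partial/2}P(\delta,t)e^{-\delta\partial/2}$ is a symmetric splitting of $e^{\delta\Gamma}$, where $\Gamma=-\partial-iH$. Also $U(t+\delta,t)=e^{\delta\partial}e^{\delta\Gamma}$. The product of $n$ composed substeps of length $h=\xi\Delta t/n$ therefore has the formal series

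$$e^{\xi\Delta t\,\partial}\exp\big[\xi\Delta t\,(\Gamma+h^p\Gamma_p+h^{p+2}\Gamma_{p+2}+\cdots)\big], \tag{20}$$

where the $\Gamma_j$ do not depend on $h$ or $n$. Only even powers of $h$ occur, because the composition is symmetric.

Let $V_n(\xi)$ be this product followed by $U(t+\Delta t,t+\xi\Delta t)$. It is unitary, and it interpolates between the exact step at $\xi=0$ and the approximate step at $\xi=1$. Eq. (20) gives two facts about the Taylor coefficient of $\xi^q$ in $V_n(\xi)-V_n(0)$:

(a) It vanishes for $q\le p$.

(b) It is a polynomial in $n^{-2}$ of degree at most $q/2$, with no constant term.

Fix a test, use $V_n(\xi_k)$ in step $k$, and call the final vector $\Psi(\xi_1,\dots,\xi_N)$. We bound its derivatives on $[0,1]^N$. Each term in the generator of $V_n(\xi)$ is a constant times $\xi$ or $1-\xi$ times some $H_\nu$. That $H_\nu$ is evaluated inside the step, at a time that is affine in $\xi$ with slope at most $\Delta t$. For each $\nu$, the moduli of the constants add up to $L\Delta t$ in the composed part and to $\Delta t$ in the exact part.

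The $j$th Taylor coefficient of the generator, $j\ge1$, is thus a combination of system operators of norm at most one. For $\nu\ge1$ they are multiplied by fields $M^{-1/2}\phi(e_{l,i})$ of copy $\nu$. For each $\nu$, the total weight is at most

$$(L+1)\Delta t\,\big[(2\Delta t)^j+(2\Delta t)^{j-1}\big]\le2L(2\Delta t)^j. \tag{21}$$

The $q$th Taylor coefficient of a propagator is a sum over $r$ and over the $\binom{q-1}{r-1}$ ways of writing $q=j_1+\dots+j_r$ with $j_i\ge1$. Each term is $1/r!$ times the propagator with the generator coefficients of orders $j_1,\dots,j_r$ inserted at independently integrated positions.

Consider a vector with $r$ insertions in total, and apply Eq. (12) to its squared norm. By Eq. (4), each field has $\gamma\le8L/M$. Two fields have overlap at most $1/M$ if they belong to the same copy, and zero otherwise. We factor out the weights (21) and sum over the labels $\nu$. An unpaired insertion then contributes at most $1+8L$ and a pair at most $1$, so $M$ drops out. The sum $N_k$ over partial pairings of $k$ insertions obeys $N_k\le(1+8L)N_{k-1}+(k-1)N_{k-2}$. Hence $N_{2r}^{1/2}\le(1+8L+\sqrt{2r})^r\le(11L\sqrt r)^r$.

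Let $\mathbf q=(q_1,\dots,q_N)$ have $\ell$ nonzero entries with sum $|\mathbf q|$. Let $r=\sum_kr_k$, where $r_k$ counts the insertions in step $k$. Using $r^{r/2}\le r!\le\ell^r\prod_kr_k!$, we obtain

$$\Big\|\frac{\partial^{\mathbf q}\Psi}{\mathbf q!}\Big\|\le(2\Delta t)^{|\mathbf q|}\sum_{\{r_k\}}(11L\sqrt r)^r\prod_{k:\,q_k>0}\binom{q_k-1}{r_k-1}\frac{(2L)^{r_k}}{r_k!}\le(46L^2\ell\,\Delta t)^{|\mathbf q|}. \tag{22}$$

Now move the $\xi_k$ from 0 to 1 one at a time. By (a) and Eq. (22), each move changes $\Psi$ by at most $(46L^2\Delta t)^{p+1}$. The trace norm of the change in the output is at most twice the change in $\Psi$. Letting $M\to\infty$, we conclude that

$$\boxed{\ \|I_{(1)}-I_{\rm ex}\|\le2(46L^2)^{p+1}\,T\,\Delta t^p.\ } \tag{23}$$

The scaling $T\Delta t^p$ agrees with that of the finite product formulas in Ref. [13]. The uniformity in $M$ is what makes it valid for the closed equation (8).

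We can go beyond any fixed order by combining several values of $n$. Fix an integer $J\ge1$, put $\theta=92L^2J\Delta t$, and choose

$$N\ge(736L^2JT)^{1+1/p},\qquad\text{so that}\qquad N(8\theta)^{p+1}\le1. \tag{24}$$

Let $|\mathbf q|\le2J$, so that $\ell\le2J$. Whenever $1\le q_k\le p$, fact (a) and Taylor's theorem in $\xi_k$ let us raise $q_k$ to $p+1$ at the cost of a factor $\binom{p+1}{q_k}$. This does not change $\ell$. Eq. (22) then gives $\|\partial^{\mathbf q}\Psi/\mathbf q!\|\le\prod_kb_{q_k}$, where

$$b_0=1,\qquad b_j=\binom{p+1}{j}\theta^{p+1}\quad(1\le j\le p+1),\qquad b_j=\theta^j\quad(j>p+1).$$

Since $8\theta\le1$ and $p\ge2$, we have $\sum_j4^jb_j\le1+2(5\theta)^{p+1}\le1+1/(2N)$. Setting all $\xi_k=\xi$, we find for $q\le2J$ and $0\le\xi\le1$ that

$$\Big\|\frac1{q!}\frac{d^q\Psi}{d\xi^q}\Big\|\le4^{-q}\Big(\sum_j4^jb_j\Big)^N\le e^{1/2}\,4^{-q}. \tag{25}$$

By the product rule, the output $\mathrm{Tr}_B|\Psi\rangle\langle\Psi|$ at $\xi=1$ is within $e(2J+1)16^{-J}$ of its Taylor polynomial of degree $2J-1$, in trace norm and for every $n$. By (b), the value of this Taylor polynomial is a polynomial in $n^{-2}$ of degree at most $J-1$. Its constant term is the exact output.

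We extract the constant term by Lagrange interpolation. As in Ref. [14], we choose the step numbers so that the weights stay small. Let $n_J=1$ and $n_j=\lceil(j+1)n_{j+1}/j\rceil$ for $j<J$. Then $0\le jn_j-(j+1)n_{j+1}\le j-1$. Consequently $n_j\le J^2$, and $n_i/n_j\ge j/i$ for $i<j$. The interpolation weights therefore satisfy

$$c_j=\prod_{i\ne j}\Big(1-\frac{n_i^2}{n_j^2}\Big)^{-1},\qquad|c_j|\le\prod_{i\ne j}\Big|1-\frac{j^2}{i^2}\Big|^{-1}=2\binom{2J}{J+j}\Big/\binom{2J}{J}. \tag{26}$$

Thus $\sum_j|c_j|\le4^J/\binom{2J}{J}\le2\sqrt J$. Letting $M\to\infty$ gives

$$\boxed{\ \Big\|\sum_{j=1}^Jc_jI_{(n_j)}-I_{\rm ex}\Big\|\le2e\sqrt J\,(2J+1)\,16^{-J}\le17\cdot8^{-J}.\ } \tag{27}$$

Accuracy $\varepsilon$ thus requires $J=\lceil\log_8(17/\varepsilon)\rceil$ independent solutions of Eq. (8). For $T\ge1$, each has at most $sNJ^2=O(T^{1+1/p}\log^{3+1/p}(1/\varepsilon))$ nodes. Taking $p$ of order $\sqrt{\log T}$ reduces this to $Te^{O(\sqrt{\log T})}\log^{7/2}(1/\varepsilon)$. For comparison, a second order error $T\Delta t^2$ requires of order $T^{3/2}\varepsilon^{-1/2}$ nodes. The combination need not be exactly positive, but it amplifies errors in the individual runs by at most $2\sqrt J$.

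Finally, we consider the qubit of Ref. [10], with $\sigma_x$ and $\sigma_z$ coupled to independent baths of the form (3). We read the equation of that work with the overall sign and the equal-step term of the Feynman–Vernon exponent restored. Adding step $n$ then multiplies the functional by $e^{G_n}$, where

$$G_n=-\sum_{l=x,z}(\sigma^+_{l,n}-\sigma^-_{l,n})\sum_{k\le n}\big(\eta_{nk}\sigma^+_{l,k}-\eta^*_{nk}\sigma^-_{l,k}\big). \tag{28}$$

All operators act on output legs, and $\eta_{nk}$ is the time-ordered integral of $C$ over steps $n$ and $k$.

Take $H_S=0$ and start from $\langle\sigma_z\rangle=1$. Terms of order $\alpha^2$ contain two correlation lines. Those with ends on four different steps are exact. Those on at most two steps contribute $O(T^2\Delta t^2)$. In those on three steps, we can replace $C$ by the real number $C(0)$ at a cost $O(T^4\Delta t)$. A line of type $l$ between two steps then has weight $C(0)\Delta t^2$ and inserts $\mathcal P_l=-i[\sigma_l,\cdot\,]$ at both ends.

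An error arises only when lines of different types share a step, where the exact dynamics symmetrizes the two insertions. Eq. (28) also does so if the shared step is the latest of the three. Otherwise it applies the line that ends later, $\mathcal Q$, after the other line, $\mathcal P$. The two remaining positions of the shared step give the error

$$\tfrac12\mathcal{QP}[\mathcal Q,\mathcal P]+\tfrac12\mathcal Q[\mathcal Q,\mathcal P]\mathcal P=\tfrac12(\mathcal Q^2\mathcal P^2-\mathcal Q\mathcal P^2\mathcal Q).$$

Summed over both assignments of $x$ and $z$, this maps $\sigma_z$ to $-8\sigma_z$. There are $\binom N3$ triples of steps, so the $\alpha^2$ term of the error in $\langle\sigma_z(T)\rangle$ is

$$-\tfrac43\,C(0)^2\,T^3\,\Delta t\,\big[1+O(T)+O(\Delta t/T)\big]. \tag{29}$$

Higher orders in $\alpha$ cannot cancel this term on an interval of couplings. Fix a small $T$ and any $\alpha_0>0$. The coefficient of $\alpha^n$ in the error is at most $\mathrm{const}^n/n!$, uniformly in $\Delta t$. Truncation at degree $n=\lceil\log(1/\Delta t)\rceil$ therefore costs $o(\Delta t^2)$. By Markov's inequality, the second derivative of the truncated polynomial is at most $(2n^2/\alpha_0)^2$ times its maximum on $[0,\alpha_0]$. The largest error on this interval is hence at least $\mathrm{const}\cdot\Delta t/\log^4(1/\Delta t)$, which rules out any order above one.

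For the same model, Eq. (17) gives fourth order, and the dressing (10) is a simple rescaling,

$$\sigma_l^\lambda=\big[1+\lambda C(0)\Delta t^2/6\big]\sigma_l,\qquad l=x,z. \tag{30}$$

It can be checked on a single step with $H_S=0$ and constant real $C$. Put $v=C\Delta t^2$. Averaging over the static Gaussian field gives $\langle\sigma_z\rangle=1-2v+\frac83v^2+O(v^3)$. Eq. (8) gives $\frac13+\frac23e^{-3\zeta}$, with $\zeta=v\int_0^1(1+\lambda v/6)^2d\lambda$. The two agree through order $v^2$, while omitting the dressing would change $\frac83$ to $3$. Eq. (30) also applies to each qubit in the two-qubit model of Ref. [10], since operators on different qubits commute.

In summary, acting on both legs of every node gives a closed, completely positive and contractive equation for the influence functional of non-commuting baths. With dressed couplings, it raises the order of Ref. [10] from at most one to four on the same tensors. With composition and extrapolation, the number of nodes is almost linear in time and polylogarithmic in the inverse error. Assumption (2) excludes baths with a divergent $C(0)$, such as the Drude bath, and baths with non-integrable correlations. The bond dimensions needed in practice remain to be determined numerically.

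---

[1] N. Makri and D. E. Makarov, J. Chem. Phys. **102**, 4600 (1995).

[2] Y. Tanimura, J. Chem. Phys. **153**, 020901 (2020).

[3] A. Strathearn, P. Kirton, D. Kilda, J. Keeling, and B. W. Lovett, Nat. Commun. **9**, 3322 (2018).

[4] M. R. Jørgensen and F. A. Pollock, Phys. Rev. Lett. **123**, 240602 (2019).

[5] T. Palm and P. Nalbach, J. Chem. Phys. **149**, 214103 (2018).

[6] D. Gribben *et al.*, PRX Quantum **3**, 010321 (2022).

[7] M. Richter and S. Hughes, Phys. Rev. Lett. **128**, 167403 (2022).

[8] V. Link, arXiv:2603.23432 (2026).

[9] V. Link, arXiv:2610.37012 (2026).

[10] S. Zhang and Q. Shi, arXiv:2410.23877 (2024).

[11] C. Guo, W. Wu, X. Xu, T. Jiang, P.-X. Chen, and R. Chen, arXiv:2604.01556 (2026).

[12] X. Yang, L. Liu, W. Zhao, J. Ren, and W.-H. Fang, arXiv:2602.13797 (2026).

[13] X.-H. Yu, H. Li, J. I. Cirac, and R. Trivedi, arXiv:2509.02268 (2025).

[14] G. H. Low, V. Kliuchnikov, and N. Wiebe, arXiv:1907.11679 (2019).

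[15] J. D. Watson and J. Watkins, arXiv:2408.14385 (2024).

[16] K. Murota, J. W. Dai, and B. Koczor, arXiv:2611.37887 (2026).

[17] H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).

[18] G. Chiribella, G. M. D'Ariano, and P. Perinotti, Phys. Rev. Lett. **101**, 180501 (2008); G. Gutoski, J. Math. Phys. **53**, 032202 (2012).

[19] M. Cygorek *et al.*, Nat. Phys. **18**, 662 (2022).

[20] S. Blanes and P. C. Moan, Appl. Numer. Math. **56**, 1519 (2006).

[21] J. Fröhlich, Ann. Inst. Henri Poincaré A **19**, 1 (1973).

[22] M. Suzuki, J. Math. Phys. **32**, 400 (1991).

[23] M. Suzuki, Proc. Japan Acad. B **69**, 161 (1993).
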